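\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Controllability of the Oldroyd-B equations]{Small-time global exact controllability of the Oldroyd-B equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we prove that the Oldroyd-B equations on the torus of dimension $d\geqslant2$ are exactly controllable to smooth trajectories, in arbitrarily small time and from arbitrarily large initial data. The controls are a force and a stress source supported in any given open set. The Reynolds and Weissenberg numbers are arbitrary, and the conformation tensor stays positive definite. The controllability result extends to the Johnson--Segalman, Giesekus and Phan-Thien--Tanner models, and to bounded domains controlled on their whole boundary. For the Oldroyd-B model it fails if the stress is not controlled, or if a no-slip wall is left uncontrolled.
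\end{abstract}
\maketitle

\section{Introduction}

\subsection{Settings of the problem}
We consider an incompressible viscoelastic fluid in the torus $\T^d=(\R/L\mathbb Z)^d$, $d\geqslant2$. We ask whether it can be driven from an arbitrary state to a prescribed trajectory by acting in a nonempty open set $\omega\subset\T^d$. The unknowns are the velocity $u$, the pressure $p$ and the elastic stress $\tau$, which is a symmetric matrix. We write
\[
(\nabla u)_{ij}=\partial_ju_i,\qquad 2D(u)=\nabla u+(\nabla u)^T,\qquad \curl u=\nabla u-(\nabla u)^T.
\]
The control system is
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=\dv\tau+f_e+f,\qquad \dv u=0,\\[1mm]
\partial_t\tau+(u\cdot\nabla)\tau=Q(\tau,\nabla u)+2\mu D(u)+R(\tau)+g_e+g,\\[1mm]
u(0)=u_0,\qquad \tau(0)=\tau_0 .
\end{array}\right.
\end{equation}
Here $\nu>0$ is the solvent viscosity and $\mu\geqslant0$ is the elastic modulus. The map $Q$ is bilinear, the map $R$ is smooth, and both take values in the symmetric matrices. The terms $f_e,g_e$ are given smooth sources, which may be zero. The controls $f,g$ are supported in $\omega$.

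The Oldroyd-B model with relaxation time $\lambda>0$ is the case $\mu>0$, $g_e=0$, $R(\tau)=-\tau/\lambda$ and
\begin{equation}\label{upper}
Q(\tau,\nabla u)=(\nabla u)\tau+\tau(\nabla u)^T .
\end{equation}
Its physical states are those for which the conformation tensor $I+\tau/\mu$ is positive definite. Other choices of $Q$ and $R$ give the Johnson--Segalman, Giesekus and Phan-Thien--Tanner models.

\subsection{Functional framework}
We fix an integer $k>d/2+1$. The norm of $H^j=H^j(\T^d)$ is $\|\cdot\|_j$, for scalar, vector and matrix valued functions alike. The divergence free fields in $H^j$ form the space $V^j$, and $P=I-\nabla\Delta^{-1}\dv$ is the Leray projector. For a time interval $I$ we set
\[
\|y\|_{X^j(I)}=\|y\|_{L^\infty(I;H^j)}+\|y\|_{L^2(I;H^{j+1})},\qquad X=X^k .
\]

We use two classical energy estimates (see \cite[Chapter 3]{BCD} for the first). Let $I=[t_0,t_1]$ have length at most $1$.

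Let $u\in L^1(I;V^{k+1})$ and $B,H\in L^1(I;H^k)$. The equation $\partial_ty+(u\cdot\nabla)y=By+H$, with a datum $y_*\in H^k$ at either end of $I$, has a unique solution in $C(I;H^k)$, and
\begin{equation}\label{transp}
\sup_I\|y\|_k\leqslant \exp\Big(C\int_I(\|u\|_{k+1}+\|B\|_k)\Big)\Big(\|y_*\|_k+\int_I\|H\|_k\Big).
\end{equation}

Let $a$ be a piecewise smooth divergence free field, $\iota\in\{0,1\}$, $j\geqslant0$ an integer and $S\in L^2(I;H^{j-1})$. The equation
\[
\partial_ty-\nu\Delta y+P\big((a\cdot\nabla)y+\iota(y\cdot\nabla)a\big)=PS,\qquad y(t_0)\in V^j,
\]
has a unique solution in $L^2(I;V^1)$. It belongs to $C(I;V^j)$, and
\begin{equation}\label{oseen}
\|y\|_{X^j(I)}\leqslant C\exp\Big(C\int_I\|a\|_{C^{j+1}}\Big)\big(\|y(t_0)\|_j+\|S\|_{L^2(I;H^{j-1})}\big).
\end{equation}

\subsection{The main result}

\begin{thm}\label{main}
Let $T>0$ and let $\omega\subset\T^d$ be a nonempty open set. Let $(\bar u,\bar\tau)$ be a $C^\infty$ solution of the equations \eqref{sys} on $[0,T]$ with $f=g=0$. For every $(u_0,\tau_0)\in V^k\times H^k$ there are controls $f,g\in L^2(0,T;H^k)$, supported in $\omega$, for which \eqref{sys} has a solution
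\[
u\in C([0,T];V^k)\cap L^2(0,T;V^{k+1}),\qquad \tau\in C([0,T];H^k)
\]
such that
\[
u(T)=\bar u(T),\qquad \tau(T)=\bar\tau(T).
\]
If $Q$ is given by \eqref{upper} and the matrices $\mu I+\tau_0$ and $\mu I+\bar\tau$ are everywhere positive definite, then the controls can be chosen so that $\mu I+\tau$ is everywhere positive definite.
\end{thm}

For given controls, the solution is unique in this class by an $L^2$ estimate. In particular, an unforced Oldroyd-B fluid can be brought exactly to rest in any time. The existence of the solution on all of $[0,T]$ is part of the conclusion.

\begin{corollary}\label{bdry}
Let $\Omega\subset\R^d$ be a smooth bounded connected open set, and let $(\bar u,\bar\tau)$ be a $C^\infty$ solution of the uncontrolled equations in $\overline\Omega\times[0,T]$. Let $u_0,\tau_0\in H^k(\Omega)$ with $\dv u_0=0$. Assume that $u_0$ and $\bar u(t)$ have zero flux through each component of $\partial\Omega$. Then the equations \eqref{sys} with $f=g=0$ have a solution in $\Omega\times(0,T)$, with the regularity of Theorem \ref{main}, which goes from $(u_0,\tau_0)$ to $(\bar u,\bar\tau)(T)$.
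\end{corollary}

The controls in Corollary \ref{bdry} are the usual boundary data: the velocity on $\partial\Omega$, and the stress on the part of $\partial\Omega$ where the fluid enters.

\subsection{Comments on the controls}
Without $f$, the mean of $u$ cannot be influenced. The following elementary statement shows that $g$ is needed too, and that the whole boundary is needed in Corollary \ref{bdry} if the alternative is a no-slip wall.

\begin{prop}\label{neg}
Consider the Oldroyd-B model with $g=0$ and $\tau_0=\alpha I$, where $\alpha>0$ is any constant.

(i) On $\T^d$, whatever the force $f$, every solution in the class of Theorem \ref{main} satisfies $\det(I+\tau/\mu)^{1/d}\geqslant1+\alpha e^{-t/\lambda}/\mu$.

(ii) In $\Omega$, if such a solution satisfies $u=0$ on a nonempty open part $\Gamma_0$ of $\partial\Omega$, then $n\cdot\tau n=\alpha e^{-t/\lambda}$ on $\Gamma_0$, where $n$ is the unit normal.

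In both cases the state of rest is never reached.
\end{prop}

\subsection{Strategy}
(i) We start from the idea used by Mitra \cite{Mitra} to stabilize the non-homogeneous Navier--Stokes equations. If a reference flow sweeps the fluid out of the domain, then so does every nearby velocity field. The transported unknown can then be eliminated exactly, with a cutoff function carried by the true flow and without linearizing its equation. A Schauder argument with frozen velocity closes the coupling.

There is an essential difference with \cite{Mitra}. A density which has been flushed stays constant. A stress which has been flushed is created again by $D(u)$ as soon as the fluid moves. We therefore use the flushing to \emph{load} the fluid with the stress that the subsequent motion will cancel.

(ii) To find this stress, we work on a short interval $[0,\ell]$. We solve the constitutive equation backward from $\bar\tau(\ell)$, and we control the momentum equation forward. We use a weight of size $e^{1/h}$, where $h$ is comparable to $\ell-t$. In the weighted norms, passing from the stress to the velocity gradient costs a factor $h^{-1}$ (Section \ref{sec2}). Passing from the velocity gradient back to the stress gains a factor $h^2$ (Section \ref{sec31}). This gives a contraction.

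(iii) In step (ii) we cannot prescribe the initial velocity, because the weighted estimate requires the control to act before $t=0$. We let it act on a fictitious interval of negative times. The outcome is the following (Proposition \ref{final}). For every small $e\in V^k$, there are a smoother field $v^\sharp(e)$ and a stress $\sigma^\sharp(e)$ such that the state
\[
\big(\bar u+v^\sharp(e)+e,\ \bar\tau+\sigma^\sharp(e)\big)
\]
can be driven to the target by the force alone.

(iv) A fast flow of duration $\eps$ replaces $\tau_0$ by any prescribed stress exactly (Section \ref{sec32}). It also replaces $u_0$ by any smoother velocity, up to a small error. We aim at $(\bar u+v^\sharp(e),\bar\tau+\sigma^\sharp(e))$. Schauder's theorem yields an $e$ which is equal to the error committed.

\subsection{Bibliographical comments}
Local well-posedness for models of Oldroyd type is studied in \cite{GS}. Their controllability has mostly been examined for the system linearized at rest. For linear Jeffreys and Maxwell fluids, approximate controllability results, and some exact ones in the Maxwell case, are proved in \cite{DF,BDFG,CMRR}. The linear Jeffreys system is not null controllable by a localized force \cite{MMR}; see also \cite{FMS} for the Stokes equations with memory. Null controllability is recovered for related linear equations when the control region moves \cite{CRZ,CZZ}. Local stabilization of the Navier--Stokes equations with a linear memory term is obtained in \cite{ABM}.

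For nonlinear constitutive laws, Renardy \cite{Re1,Re2} studied shear flows and homogeneous flows, and showed that the stresses reachable by acting on the motion are constrained. Proposition \ref{neg} is of this kind, and determinant bounds as in (i) are known in rheology \cite{WH}. These works leave the controllability of the full nonlinear system open. We know of no earlier exact controllability result for it in dimension $d\geqslant2$, even for small data.

Besides \cite{Mitra}, we borrow several tools. Fast flushing flows are the basis of Coron's return method \cite{Co,Gl}. They were used for the Navier--Stokes equations in \cite{CF,FI2,CMS}, and Lemmas \ref{flush} and \ref{profile} are versions of known constructions. Lemma \ref{carl} is a form of the Carleman estimate of Fursikov and Imanuvilov \cite{FI1}. Applying it to the vorticity, together with an elliptic estimate, follows \cite{IPY,BEG}. Weighted estimates for transport equations, and the gluing of a forward and a backward solution, were used for the density in \cite{EGGP,BEG,EGG}. Those papers prove local results near a trajectory that itself flushes the domain. The main new point here is Proposition \ref{final}, which needs no motion of the target, and its coupling with a separate fast flushing.

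\subsection{Outline}
Section \ref{sec2} deals with the Oseen equations and Section \ref{sec3} with the constitutive equation. Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5} contains the proofs of Corollary \ref{bdry} and Proposition \ref{neg}, and the limits of the method.

\section{Control of the Oseen equations}\label{sec2}

We fix an open ball $B_0\Subset\omega$ and functions $\chi_0,\chi\in C_c^\infty(\omega;[0,1])$, with $\chi_0=1$ on $\overline{B_0}$ and $\chi=1$ near $\supp\chi_0$. In Sections \ref{sec2}, \ref{sec31} and \ref{sec41}, the constants $C$ do not depend on the small parameter $\ell$. Those which may depend on it are written $C_\ell$.

\subsection{Carleman estimates}
For $0<\ell\leqslant1/3$ and $s_0\geqslant3$ we set
\[
J=(-2\ell,\ell),\qquad h(t)=\frac{(t+2\ell)(\ell-t)}{s_0\ell},\qquad \theta=\frac1h .
\]
A direct computation gives
\begin{equation}\label{theta}
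0<h\leqslant\ell,\quad |\theta'|\leqslant\frac{3\theta^2}{s_0},\quad |\theta''|\leqslant\frac{8\theta^3}{s_0}\quad\text{on }J,
\qquad \theta'\geqslant\frac{\theta^2}{2s_0}\quad\text{on }[-\ell/4,\ell).
\end{equation}
Let $\eta:\T^d\to[0,1]$ be a smooth function whose critical points all lie in $B_0$. To obtain one, move the finitely many critical points of a Morse function by a diffeomorphism. For $\kappa\geqslant1$ put
\[
E=e^{\kappa\eta},\qquad \psi=1+e^\kappa-E\geqslant1,\qquad \phi=\theta(t)\psi(x),\qquad \rho=e^{\phi}.
\]

At each time we use the operator $\Lambda=(1-h^2\Delta)^{1/2}$ and the norms $|y|_j=\|\Lambda^jy\|_0$. For a smooth function $b$ and fixed integers $j,l$, the standard semiclassical bounds are
\begin{equation}\label{semi}
|by|_j\leqslant C|y|_j,\qquad |[\Lambda^l,b]y|_j\leqslant Ch|y|_{j+l-1},\qquad |\partial_iy|_j\leqslant\theta|y|_{j+1}.
\end{equation}
Since $\nabla\rho=\theta\rho\nabla\psi$, they imply
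\begin{equation}\label{der}
|\rho^{\pm1}\partial_iy|_j\leqslant C\theta\,|\rho^{\pm1}y|_{j+1}.
\end{equation}

\begin{lem}\label{carl}
One can fix $\kappa$ and $s_0$ so that the following holds for all small $\ell$. If $y\in C^\infty(\T^d\times\overline J)$ and $\tilde y=\rho^{-1}y$, then
\begin{align}
\int_Jh|\tilde y|_0^2&\leqslant C\int_J\Big(h^4|\rho^{-1}(\partial_t+\nu\Delta)y|_{-2}^2+h|\chi_0\tilde y|_{-2}^2\Big),\label{cpar}\\
|\tilde y|_1^2&\leqslant C\Big(h^3|\rho^{-1}\Delta y|_{-1}^2+|\chi_0\tilde y|_{-1}^2\Big)\quad\text{for each }t\in J.\label{cell}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1. The estimates in $L^2$.} In this step the dependence of constants on $\kappa$ is displayed, and they do not depend on $s_0$ until it is fixed. Write $\mathcal M=\rho^{-1}(\partial_t+\nu\Delta)\rho=\mathcal S+\mathcal A$, with
\[
\mathcal S=\nu\Delta+\nu|\nabla\phi|^2+\partial_t\phi,\qquad \mathcal A=\partial_t+2\nu\nabla\phi\cdot\nabla+\nu\Delta\phi .
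\]
Let $z$ be smooth, real, and flat at both ends of $J$. In $L^2(\T^d\times J)$ the operator $\mathcal S$ is symmetric and $\mathcal A$ is skew-symmetric. Hence $\|\mathcal Mz\|^2\geqslant\|\mathcal Sz\|^2+([\mathcal S,\mathcal A]z,z)$, and
\begin{align*}
([\mathcal S,\mathcal A]z,z)={}&-4\nu^2\iint\Big(\nabla^2\phi(\nabla z,\nabla z)+\nabla^2\phi(\nabla\phi,\nabla\phi)z^2\Big)\\
&+\iint\big(\nu^2\Delta^2\phi-4\nu\nabla\phi\cdot\nabla\partial_t\phi-\partial_t^2\phi\big)z^2 .
\end{align*}
We have $\nabla\phi=-\kappa\theta E\nabla\eta$ and $-\nabla^2\phi=\theta E(\kappa^2\nabla\eta\otimes\nabla\eta+\kappa\nabla^2\eta)$. By \eqref{theta}, this quantity is at least
\[
-C_1\kappa\iint\theta E|\nabla z|^2+\iint\theta^3\Big(E^3\big(4\nu^2\kappa^4|\nabla\eta|^4-C\kappa^3\big)-C_\kappa(\ell+s_0^{-1})\Big)z^2 .
\]
Integrating by parts in $(\mathcal Sz,\theta Ez)$ and using Young's inequality, we also get
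\[
(C_1+1)\kappa\iint\theta E|\nabla z|^2\leqslant\frac12\|\mathcal Sz\|^2+\iint\theta^3\big(C\kappa^3E^3+C_\kappa(\ell+s_0^{-1})\big)z^2 .
\]
Outside $B_0$, $|\nabla\eta|$ is bounded below. We fix $\kappa$ large, then $s_0$ large, and take $\ell$ small. This gives
\[
\|\mathcal Sz\|^2+\iint\big(\theta|\nabla z|^2+\theta^3z^2\big)\leqslant C\|\mathcal Mz\|^2+C\iint\theta^3\chi_0^2z^2 .
\]
Since $|\Delta z|\leqslant C(|\mathcal Sz|+\theta^2|z|)$ pointwise, we conclude that
\begin{equation}\label{L2par}
\int_J\theta^3|z|_2^2\leqslant C\int_J\big(\|\mathcal Mz\|_0^2+\theta^3\|\chi_0z\|_0^2\big).
\end{equation}
The same computation at a fixed time, with all time derivatives deleted, gives
\begin{equation}\label{L2ell}
\theta^3|z|_2^2\leqslant C\big(\|\rho^{-1}\Delta(\rho z)\|_0^2+\theta^3\|\chi_0z\|_0^2\big).
\end{equation}

\emph{Step 2. Change of regularity.} We have
\[
\mathcal M=\partial_t+\nu\Delta+2\nu\theta\nabla\psi\cdot\nabla+\nu\theta\Delta\psi+\nu\theta^2|\nabla\psi|^2+\theta'\psi .
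\]
By \eqref{semi}, \eqref{theta} and $|h'|\leqslant1$,
\[
\|[\mathcal M,h^2\Lambda^{-2}]\tilde y\|_0\leqslant Ch|\tilde y|_0,\qquad \|\chi_0\Lambda^{-2}\tilde y\|_0\leqslant|\chi_0\tilde y|_{-2}+Ch|\tilde y|_0 .
\]
Apply \eqref{L2par} to $z=h^2\Lambda^{-2}\tilde y$, which is flat at the ends of $J$ because $\psi\geqslant1$. The left side is $\int_Jh|\tilde y|_0^2$. The commutators contribute at most $C\int_Jh^2|\tilde y|_0^2$, which is absorbed for small $\ell$. This proves \eqref{cpar}.

Similarly, apply \eqref{L2ell} to $z=\Lambda^{-1}\tilde y$. The left side is $\theta^3|\tilde y|_1^2$ and the commutators contribute at most $C\theta^2|\tilde y|_1^2$. This proves \eqref{cell}.
\end{proof}

\subsection{A control operator with regular controls}
For $I\subset J$ we define
\[
\|v\|_{Y(I)}^2=\int_I\theta^2|\rho v|_1^2,\qquad \|S\|_{Y'(I)}^2=\int_I|\rho S|_{-1}^2 .
\]
By \eqref{der},
\begin{equation}\label{Ynorm}
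\int_I\big(\theta^2\|\rho v\|_0^2+\|\rho\nabla v\|_0^2\big)\leqslant C\|v\|_{Y(I)}^2,\qquad
\|\dv F\|_{Y'(I)}^2\leqslant C\int_I\theta^2\|\rho F\|_0^2 .
\end{equation}

\begin{prop}\label{control}
Let $a$ be a piecewise smooth divergence free field on $\T^d\times\overline J$. For small $\ell$ there is a linear map $S\mapsto(v,f)$ on $Y'(J)$ such that $\supp f\subset\supp\chi$,
\begin{equation}\label{lin}
\partial_tv-\nu\Delta v+P(a\cdot\nabla)v=P(S+f),\qquad \dv v=0,\qquad v(-2\ell)=v(\ell)=0,
\end{equation}
and
\begin{equation}\label{cost}
\|v\|_{Y(J)}+\|f\|_{L^2(J;H^k)}\leqslant C\|S\|_{Y'(J)} .
\end{equation}
The constant and the threshold for $\ell$ depend on $a$ only through bounds on finitely many of its spatial derivatives.
\end{prop}

\begin{proof}
\emph{Step 1. Observability.} Let $\varphi$ and $\pi$ be smooth on $\T^d\times\overline J$, with $\dv\varphi=0$. Put
\[
G=-\partial_t\varphi-\nu\Delta\varphi-(a\cdot\nabla)\varphi+\nabla\pi,\qquad \zeta=\curl\varphi .
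\]
A tilde denotes multiplication by $\rho^{-1}$. The expression $(\partial_t+\nu\Delta)\zeta+\curl G+(a\cdot\nabla)\zeta$ is bilinear in $\nabla a$ and $\nabla\varphi$. Hence \eqref{semi} and \eqref{der} give
\[
|\rho^{-1}(\partial_t+\nu\Delta)\zeta|_{-2}\leqslant C\theta\big(|\tilde G|_{-1}+|\tilde\zeta|_0+|\tilde\varphi|_1\big),\qquad
|\chi_0\tilde\zeta|_{-2}\leqslant C\theta|\chi\tilde\varphi|_{-1}.
\]
For small $\ell$, \eqref{cpar} yields
\[
\int_Jh|\tilde\zeta|_0^2\leqslant C\int_J\big(h^2|\tilde G|_{-1}^2+h^2|\tilde\varphi|_1^2+\theta|\chi\tilde\varphi|_{-1}^2\big).
\]
Since $\Delta\varphi_i=\sum_j\partial_j\zeta_{ij}$, \eqref{cell} and \eqref{der} give
\[
|\tilde\varphi|_1^2\leqslant C\big(h|\tilde\zeta|_0^2+|\chi\tilde\varphi|_{-1}^2\big).
\]
Combining the two inequalities and absorbing $h^2|\tilde\varphi|_1^2$, we obtain
\begin{equation}\label{obs0}
\int_J|\tilde\varphi|_1^2\leqslant C\int_J\big(h^2|\tilde G|_{-1}^2+\theta|\chi\tilde\varphi|_{-1}^2\big).
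\end{equation}

We now weaken the norm of the local term. For $0<r<1$ one has $|y|_{-1}^2\leqslant r|y|_0^2+r^{1-k}|y|_{-k}^2$. Take $y=\chi\tilde\varphi$ and $r=r_0h$, with $r_0$ a small constant. The first term is then absorbed by the left side of \eqref{obs0}. For the second,
\[
|\chi\tilde\varphi|_{-k}\leqslant\theta^k\|\chi\tilde\varphi\|_{-k}\leqslant C\theta^{2k}e^{-\theta}\|\chi\varphi\|_{-k},
\]
and every power of $\theta$ times $e^{-\theta}$ is bounded. Therefore
\begin{equation}\label{obs}
\int_J|\tilde\varphi|_1^2\leqslant C\int_J\big(|h\tilde G|_{-1}^2+\|\chi\varphi\|_{-k}^2\big).
\end{equation}

\emph{Step 2. Duality.} Consider the Hilbert space of pairs $(y_1,y_2)$ with squared norm $\int_J(|y_1|_{-1}^2+\|y_2\|_{-k}^2)$. By \eqref{obs}, the linear form
\[
(h\tilde G,\chi\varphi)\longmapsto\int_J\langle S,\varphi\rangle=\int_J\langle\rho S,\tilde\varphi\rangle
\]
is well defined on a subspace, with norm at most $C\|S\|_{Y'(J)}$. Extend it by continuity, and by zero on the orthogonal complement. It is represented by a pair $(v_1,f_1)$, linear in $S$, with
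\[
\int_J\big(|v_1|_1^2+\|f_1\|_k^2\big)\leqslant C\|S\|_{Y'(J)}^2 .
\]
Set $v=h\rho^{-1}v_1$ and $f=-\chi f_1$. Then \eqref{cost} holds, $v\in L^2(J;H^1)$, $S\in L^2(J;H^{-1})$, and
\[
\int_J\langle v,G\rangle=\int_J\langle S+f,\varphi\rangle\quad\text{for all }(\varphi,\pi).
\]
Taking $\varphi=0$ gives $\dv v=0$. Taking $\pi=0$ gives the equation in \eqref{lin}. It also gives both end conditions, because $\varphi$ is arbitrary at the ends of $J$.
\end{proof}

\section{The constitutive equation}\label{sec3}

We write $\mathcal L(\tau,\nabla u)=Q(\tau,\nabla u)+2\mu D(u)$. This expression is affine in $\tau$ and linear in $\nabla u$.

\subsection{The backward problem}\label{sec31}
Let $t_0\in[0,T/2]$ and $\ell\leqslant T/2$. Here and in Section \ref{sec41} we translate time so that $t_0$ becomes $0$, and the norms $X,Y,Y'$ are taken on $(0,\ell)$. The constants depend on the target only through bounds on its derivatives, so they are uniform in $t_0$.

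For a divergence free field $v$, let $\bar\tau+\sigma[v]$ solve the second equation of \eqref{sys} with $u=\bar u+v$, $g=0$ and final value $\bar\tau(\ell)$. Thus $\sigma=\sigma[v]$ satisfies $\sigma(\ell)=0$ and
\begin{equation}\label{back}
\partial_t\sigma+(u\cdot\nabla)\sigma=Q(\sigma,\nabla u)+\mathcal L(\bar\tau,\nabla v)-(v\cdot\nabla)\bar\tau+R(\bar\tau+\sigma)-R(\bar\tau).
\end{equation}

\begin{lem}\label{backlem}
Let $\ell$ be small. If $\|v\|_X\leqslant1$, then $\sigma[v]\in C([0,\ell];H^k)$ is well defined, and
\begin{equation}\label{backhigh}
\sup_{[0,\ell]}\|\sigma[v]\|_k\leqslant C\sqrt\ell\,\|v\|_X .
\end{equation}
If $v_1,v_2$ are two such fields and $\sigma=\sigma[v_1]-\sigma[v_2]$, then
\begin{equation}\label{backlow}
\|\rho(0)\sigma(0)\|_0^2+\int_0^\ell\theta^2\|\rho\sigma\|_0^2\leqslant C\ell^2\|v_1-v_2\|_Y^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\int_0^\ell\|v\|_{k+1}\leqslant\sqrt\ell\,\|v\|_X$. The map $\sigma\mapsto R(\bar\tau+\sigma)$ is Lipschitz on bounded subsets of $H^k$. Hence \eqref{transp} and Picard iteration give the existence and \eqref{backhigh}.

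Put $v=v_1-v_2$ and $u_1=\bar u+v_1$. Since $H^k\subset C^1$, both velocities and both stresses are bounded in $C^1$. Subtracting the equations, we get
\[
\partial_t\sigma+(u_1\cdot\nabla)\sigma=H,\qquad |H|\leqslant C(|\sigma|+|\nabla v|+|v|)\quad\text{pointwise}.
\]
Consequently
\[
\frac{d}{dt}\|\rho\sigma\|_0^2=2\int(\theta'\psi+\theta u_1\cdot\nabla\psi)\rho^2|\sigma|^2+2\int\rho^2\sigma:H .
\]
By \eqref{theta}, $\theta'\psi\geqslant\theta^2/(2s_0)$. For small $\ell$ this dominates the terms of order $\theta$ and $1$, and Young's inequality gives
\begin{equation}\label{ineq}
\frac{d}{dt}\|\rho\sigma\|_0^2\geqslant\frac{\theta^2}{2s_0}\|\rho\sigma\|_0^2-C\ell^2\big(\|\rho\nabla v\|_0^2+\|\rho v\|_0^2\big).
\end{equation}

To justify the integration up to $t=\ell$, replace $\theta(t)$ by $\theta(t-r)$ throughout, with $0<r<\ell/4$. By \eqref{theta}, the inequality \eqref{ineq} still holds. The new weight is bounded on $[0,\ell]$ and increases to $\rho$ as $r\downarrow0$. We integrate, use $\sigma(\ell)=0$ and \eqref{Ynorm}, and let $r\downarrow0$. This gives \eqref{backlow}.
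\end{proof}

\subsection{Flushing the stress}\label{sec32}

\begin{lem}\label{flush}
There are $F\in C_c^\infty(B_0\times(0,1);\R^d)$ and $c_0>0$ such that the flow $\Phi$ of $U=PF$ satisfies
\[
\int_0^1\chi(\Phi(x,s))\,ds\geqslant c_0\quad\text{for all }x\in\T^d .
\]
\end{lem}

\begin{proof}
Let $\mathcal P=\{Pb: b\in C_c^\infty(B_0;\R^d)\}$. We claim that the values of these fields span $\R^d$ at each $x\notin\overline{B_0}$. Let $\mathcal G$ be the Green function of the Laplacian on $\T^d$. Then $Pb(x)=-\int\nabla^2\mathcal G(x-x')b(x')\,dx'$. If $\xi$ is orthogonal to all these vectors, then $\xi\cdot\nabla\mathcal G$ is constant on the open set $x-B_0$. This function is harmonic on the connected set $\T^d\setminus\{0\}$, so it is constant there. In view of its singularity at $0$, this forces $\xi=0$.

Consider the group generated by the flows of the fields of $\mathcal P$. By the claim and the inverse function theorem, the orbit of every $x\notin\overline{B_0}$ is open. Suppose that an orbit avoids the open set $\{\chi>0\}\supset\overline{B_0}$. Then each point of its closure has an open orbit. The orbit is therefore both open and closed, which is impossible.

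So every point is brought into $\{\chi>0\}$ by a finite succession of such flows, and the same succession works for nearby points. Follow it by its inverse, so that all points return to their initial positions. By compactness, finitely many of these round trips suffice for all of $\T^d$. Concatenate them, and run each flow with a smooth compactly supported time profile. The resulting integral is positive and continuous in $x$, hence bounded below.
\end{proof}

Note that $\curl U=\curl F$ is supported in $B_0$. We fix $\gamma\in C^\infty(\R;[0,1])$ with $\gamma(0)=0$ and $\gamma=1$ on $[c_0/2,\infty)$. For $0<\eps\leqslant1$ we set
\[
U_\eps(x,t)=\eps^{-1}U(x,t/\eps),\qquad 0\leqslant t\leqslant\eps .
\]

Let $\hat u\in L^2(0,\eps;V^{k+1})$, $H\in L^\infty(0,\eps;H^k)$ and $\tau_0,\tau_1\in H^k$. Let $\tau^\flat$ and $\tau^\sharp$ be the solutions of
\begin{equation}\label{frozen}
\partial_t\tau+(\hat u\cdot\nabla)\tau=\mathcal L(\tau,\nabla\hat u)+H
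\end{equation}
with $\tau^\flat(0)=\tau_0$ and $\tau^\sharp(\eps)=\tau_1$. Let $y$ solve
\begin{equation}\label{clock}
\partial_ty+\hat u\cdot\nabla y=\eps^{-1}\chi,\qquad y(0)=0 .
\end{equation}
Thus $y$ records the time that each particle has spent in the control region. Define
\begin{equation}\label{glue}
\tau=(1-\gamma(y))\tau^\flat+\gamma(y)\tau^\sharp,\qquad g=\eps^{-1}\gamma'(y)\,\chi\,(\tau^\sharp-\tau^\flat).
\end{equation}

\begin{lem}\label{load}
Assume that $\sup_{[0,\eps]}\|\hat u-U_\eps\|_k\leqslant A$ and $\int_0^\eps\|\hat u\|_{k+1}\leqslant N$. There are $\eps_0(A)>0$ and $K=K(N)$ such that the following holds for $\eps\leqslant\eps_0(A)$. The stress $\tau$ in \eqref{glue} solves \eqref{frozen} with $H+g$ in place of $H$, and
\begin{equation}\label{loadest}
\tau(0)=\tau_0,\quad\tau(\eps)=\tau_1,\quad \sup_{[0,\eps]}\|\tau\|_k\leqslant K\Big(1+\|\tau_0\|_k+\|\tau_1\|_k+\int_0^\eps\|H\|_k\Big).
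\end{equation}
If $Q$ is given by \eqref{upper} and $\mu I+\tau_i\geqslant cI$ for $i=0,1$, with $c>0$, then
\begin{equation}\label{pos}
\mu I+\tau\geqslant\Big(\frac cK-K\int_0^\eps\|H\|_k\Big)I .
\end{equation}
\end{lem}

\begin{proof}
The equation for $\tau$ follows from \eqref{clock}, because \eqref{frozen} is affine in $\tau$. The estimate \eqref{transp} bounds $\tau^\flat$, $\tau^\sharp$ and $y$ in $H^k$, which gives the bound in \eqref{loadest}. Clearly $\tau(0)=\tau_0$.

For the final value we compare flows, as in \cite[Section 3.2]{Mitra}. Let $\hat\Phi$ be the flow of $\hat u$. The integral $\int_0^\eps\|\nabla U_\eps\|_{L^\infty}$ does not depend on $\eps$. Gr\"onwall's lemma therefore gives $|\hat\Phi(x,t)-\Phi(x,t/\eps)|\leqslant CA\eps$. Hence
\[
y(\hat\Phi(x,\eps),\eps)=\frac1\eps\int_0^\eps\chi(\hat\Phi(x,t))\,dt\geqslant c_0-CA\eps\geqslant\frac{c_0}2
\]
for small $\eps$. Since $\hat\Phi(\cdot,\eps)$ is onto, $\gamma(y(\eps))\equiv1$ and $\tau(\eps)=\tau_1$.

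Now assume \eqref{upper}. Along a trajectory of $\hat u$, let $\mathsf F(t,s)$ solve $\partial_t\mathsf F=(\nabla\hat u)\mathsf F$ with $\mathsf F(s,s)=I$. Then $\mathsf F$ and $\mathsf F^{-1}$ are bounded by $e^{CN}$, and
\[
\mu I+\tau^\flat(t)=\mathsf F(t,0)(\mu I+\tau_0)\mathsf F(t,0)^T+\int_0^t\mathsf F(t,s)H(s)\mathsf F(t,s)^T\,ds .
\]
The same formula, started from $t=\eps$, holds for $\tau^\sharp$. So both satisfy \eqref{pos}, and so does their convex combination $\tau$.
\end{proof}

The same construction steers the Euler equations linearized at $U$.

\begin{lem}\label{profile}
There is a bounded linear map $(u^\flat,u^\sharp)\mapsto(w,F^0)$ from $V^{k+1}\times V^{k+1}$ to $C([0,1];V^{k+1}\times H^{k+1})$ such that $\supp F^0\subset\supp\chi$ and
\[
\partial_sw+P\big((U\cdot\nabla)w+(w\cdot\nabla)U\big)=PF^0,\qquad w(0)=u^\flat,\qquad w(1)=u^\sharp .
\]
\end{lem}

\begin{proof}
Put $\mathcal D=\partial_s+U\cdot\nabla+(\nabla U)^T$. Solve $\mathcal Dm^\flat=\mathcal Dm^\sharp=0$ with $m^\flat(0)=u^\flat$ and $m^\sharp(1)=u^\sharp$. Solve $\partial_sy^0+U\cdot\nabla y^0=\chi$ with $y^0(0)=0$, so that $y^0(1)\geqslant c_0$. Set
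\[
w=P\big((1-\gamma(y^0))m^\flat+\gamma(y^0)m^\sharp\big).
\]
The operator $\mathcal D$ maps gradients to gradients, and $(w\cdot\nabla)U=(\nabla U)^Tw+(\curl U)w$. Hence the equation holds with
\[
F^0=\gamma'(y^0)\,\chi\,(m^\sharp-m^\flat)+(\curl U)w .
\]
The bounds follow from the smoothness of $U$.
\end{proof}

\section{Controllability of the viscoelastic system}\label{sec4}

\subsection{States which reach the target by the force alone}\label{sec41}

\begin{prop}\label{final}
There is $\ell\in(0,T/2]$ with the following property. For every sufficiently small $\delta_1\in(0,1]$ there is $\delta\in(0,1]$ such that, for each $t_0\in[0,T/2]$, there are maps
\[
e\mapsto v^\sharp(e)\in V^{k+1},\qquad e\mapsto\sigma^\sharp(e)\in H^k,
\]
defined for $e\in V^k$ with $\|e\|_k\leqslant\delta$, which satisfy:

(i) $\|v^\sharp(e)\|_{k+1}\leqslant1$ and $\|\sigma^\sharp(e)\|_k\leqslant\delta_1$.

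(ii) $\|v^\sharp(e)-v^\sharp(e')\|_{k+1}+\|\sigma^\sharp(e)-\sigma^\sharp(e')\|_0\leqslant C_\ell\|e-e'\|_0$.

(iii) With $g=0$ and a force $f\in L^2(t_0,t_0+\ell;H^k)$ supported in $\supp\chi$, the system \eqref{sys} has a solution going from
\[
\big(\bar u(t_0)+v^\sharp(e)+e,\ \bar\tau(t_0)+\sigma^\sharp(e)\big)
\]
at time $t_0$ to $(\bar u,\bar\tau)(t_0+\ell)$ at time $t_0+\ell$. It has the regularity of Theorem \ref{main} and satisfies $\sup_t\|\tau-\bar\tau\|_k\leqslant\delta_1$.
\end{prop}

\begin{proof}
Translate $t_0$ to $0$. With $u=\bar u+v$ and $\tau=\bar\tau+\sigma[v]$, we have to solve
\begin{equation}\label{veq}
\partial_tv-\nu\Delta v+P(\bar u\cdot\nabla)v=P(S(v)+f),\qquad v(\ell)=0,
\end{equation}
where
\[
S(v)=\dv\sigma[v]-(v\cdot\nabla)\bar u-\dv(v\otimes v).
\]
Note that $S(0)=0$. If $v,v_1,v_2$ have $X$-norm at most $\delta_1\leqslant1$, then Lemma \ref{backlem} and \eqref{Ynorm} give
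\begin{align}
\|S(v)\|_{L^2(0,\ell;H^{k-1})}&\leqslant C\sqrt\ell\,\|v\|_X,\label{Shigh}\\
\|S(v_1)-S(v_2)\|_{Y'}&\leqslant C(\ell+\delta_1)\|v_1-v_2\|_Y .\label{Slow}
\end{align}
In \eqref{Slow}, the stress term is bounded by \eqref{backlow}. The second term is bounded by $C\|\rho(v_1-v_2)\|_{L^2L^2}\leqslant C\ell\|v_1-v_2\|_Y$. For the third we used $\|v_i\|_{L^\infty}\leqslant C\delta_1$.

\emph{Step 1. The iteration.} Let $y_e$ solve $\partial_ty-\nu\Delta y+P(\bar u\cdot\nabla)y=0$ with $y(0)=e$. Let $\beta$ be a smooth function of time, with $\beta(0)=1$ and $\beta=0$ on $[\ell/2,\ell]$. Apply Proposition \ref{control} with
\[
(a,S)=(0,0)\ \text{ on }(-2\ell,0),\qquad (a,S)=\big(\bar u,\ S(v)-\beta'y_e\big)\ \text{ on }(0,\ell).
\]
Call the result $(v_*,f)$, and set
\[
\mathcal T_e(v)=\beta y_e+v_*\quad\text{on }(0,\ell).
\]
This field solves the linear equation with right side $P(S(v)+f)$. It equals $e+v_*(0)$ at time $0$ and vanishes at time $\ell$.

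\emph{Step 2. Estimates.} The weight is bounded by $C_\ell$ on $[0,\ell/2]$. So \eqref{cost}, \eqref{Slow} and \eqref{oseen} with $j=0$ give, for two pairs $(e,v_1)$ and $(e',v_2)$ with controls $f_1,f_2$,
\begin{equation}\label{contr}
\|\mathcal T_e(v_1)-\mathcal T_{e'}(v_2)\|_Y+\|f_1-f_2\|_{L^2(J;H^k)}\leqslant\tfrac12\|v_1-v_2\|_Y+C_\ell\|e-e'\|_0,
\end{equation}
provided that $\ell$ and $\delta_1$ are below a fixed threshold. The pair $(0,0)$ produces $\mathcal T_0(0)=0$ and $f=0$.

On $(-2\ell,0)$, the field $v_*$ solves the Stokes equations with force $f$ and zero initial value. By \eqref{oseen} with $j=k+1$,
\begin{equation}\label{smooth}
\|v_*(0)\|_{k+1}\leqslant C\|f\|_{L^2(J;H^k)},
\end{equation}
and the same holds for differences. Now use \eqref{oseen} with $j=k$ on $(0,\ell)$, together with \eqref{Shigh}, \eqref{contr} and \eqref{smooth}. We get
\begin{equation}\label{high}
\|\mathcal T_e(v)\|_X\leqslant C_0\|v\|_Y+C_0\sqrt\ell\,\|v\|_X+C_\ell\|e\|_k ,
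\end{equation}
with $C_0$ independent of $\ell$. We fix $\ell$ so small that all the preceding estimates hold, that $C_0\sqrt\ell\leqslant1/4$, and that the factor $C\sqrt\ell$ in \eqref{backhigh} is at most $1$.

\emph{Step 3. The fixed point.} The set
\[
\big\{v:\ \dv v=0,\ \|v\|_X\leqslant\delta_1,\ \|v\|_Y\leqslant\delta_1/(4C_0)\big\}
\]
is complete for the $Y$-distance, by weak lower semicontinuity of the $X$-norm. By \eqref{contr} and \eqref{high}, $\mathcal T_e$ is a contraction of this set if $\|e\|_k\leqslant\delta$ and $\delta$ is small. Its fixed point $v_e$ solves \eqref{veq} and belongs to $C([0,\ell];V^k)$.

Define $v^\sharp(e)=v_e(0)-e$, which is the corresponding $v_*(0)$, and $\sigma^\sharp(e)=\sigma[v_e](0)$. Then (iii) holds. Item (i) follows from \eqref{backhigh}, \eqref{contr} and \eqref{smooth} when $\delta_1$ and $\delta$ are small. Finally, \eqref{contr} gives $\|v_e-v_{e'}\|_Y\leqslant2C_\ell\|e-e'\|_0$. Item (ii) then follows from \eqref{contr}, \eqref{smooth} and \eqref{backlow}.
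\end{proof}

\subsection{Definition of a fixed point map}
We now prove Theorem \ref{main}. Fix $\ell,\delta_1,\delta$ as in Proposition \ref{final}. Under the positivity assumption, we take $\delta_1$ so small that, for some $c>0$,
\begin{equation}\label{cpos}
\mu I+\tau_0\geqslant cI,\qquad \mu I+\bar\tau(t)+\sigma\geqslant cI\quad\text{for }t\in[0,T],\ \|\sigma\|_k\leqslant\delta_1 .
\end{equation}
We choose the following constants in order. None of them depends on $\eps$.
\begin{itemize}
\item $C_U$ is the full constant in \eqref{oseen} for $a=U_\eps$, $\iota=1$, $j=k$ and $I=[0,\eps]$. It is independent of $\eps$ because $\int_0^\eps\|U_\eps\|_{C^{k+1}}$ is.
\item $u^\flat\in V^{k+1}$ satisfies $C_U\|u_0-u^\flat\|_k\leqslant\delta/2$.
\item $A$ is such that the profile $w$ of Lemma \ref{profile} satisfies $1+\sup_s\|w\|_{k+1}\leqslant A$ whenever $\|u^\sharp\|_{k+1}\leqslant1+\sup_t\|\bar u\|_{k+1}$.
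\item $N=2+\int_0^1\|U\|_{k+1}\,ds$ and $M=K(N)\big(3+\|\tau_0\|_k+\sup_t\|\bar\tau\|_k\big)$.
\end{itemize}

Let $0<\eps\leqslant\min(1,T/2)$, and let $M_\eps$ be a constant to be chosen. Let $\mathcal K$ be the convex set of pairs $(\hat z,\hat\tau)\in C([0,\eps];V^0\times L^2)$, with $\hat\tau$ symmetric, such that
\[
\|\hat z\|_{X(0,\eps)}\leqslant\delta,\qquad \|\hat\tau\|_{L^\infty(0,\eps;H^k)}\leqslant M,\qquad \|\partial_t(\hat z,\hat\tau)\|_{L^2(0,\eps;H^{k-1})}\leqslant M_\eps .
\]
It contains $(0,0)$. For $(\hat z,\hat\tau)\in\mathcal K$, the field $e=\hat z(\eps)$ satisfies $\|e\|_k\leqslant\delta$. Using Proposition \ref{final} with $t_0=\eps$, set
\[
u^\sharp=\bar u(\eps)+v^\sharp(e),\qquad \tau_1=\bar\tau(\eps)+\sigma^\sharp(e).
\]
Let $(w,F^0)$ be given by Lemma \ref{profile} for $(u^\flat,u^\sharp)$. Put
\[
w_\eps(t)=w(t/\eps),\qquad b=w_\eps+\hat z,\qquad \hat u=U_\eps+b,\qquad H=R(\hat\tau)+g_e .
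\]
Define $(\tau,g)$ by \eqref{glue}. Finally, let $z$ solve
\begin{equation}\label{zeq}
\left\{\begin{array}{l}
\partial_tz-\nu\Delta z+P\big((U_\eps\cdot\nabla)z+(z\cdot\nabla)U_\eps\big)=P\big(\dv\tau+f_e+\nu\Delta w_\eps-(b\cdot\nabla)b\big),\\[1mm]
z(0)=u_0-u^\flat .
\end{array}\right.
\end{equation}
We set $\Xi(\hat z,\hat\tau)=(z,\tau)$.

\subsection{$\Xi$ maps $\mathcal K$ into itself}

\begin{lem}
If $\eps$ is small and $M_\eps$ is large, then $\Xi(\mathcal K)\subset\mathcal K$.
\end{lem}

\begin{proof}
We have $\sup_t\|b\|_k\leqslant A$. If $\eps A\leqslant1$, then
\[
\int_0^\eps\|b\|_{k+1}\leqslant\eps A+\sqrt\eps\,\delta\leqslant2 .
\]
So Lemma \ref{load} applies for small $\eps$. Moreover $\int_0^\eps\|H\|_k\leqslant C(M)\eps\leqslant1$ for small $\eps$. Then \eqref{loadest} gives $\sup_t\|\tau\|_k\leqslant M$.

The right side of \eqref{zeq} is bounded in $L^\infty(0,\eps;H^{k-1})$ by a constant $C(A,M)$. This is where the additional derivative of $v^\sharp(e)$ is used. By \eqref{oseen},
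\[
\|z\|_{X(0,\eps)}\leqslant C_U\big(\|u_0-u^\flat\|_k+C(A,M)\sqrt\eps\big)\leqslant\delta
\]
for small $\eps$. Under the positivity assumption, we also take $\eps$ so small that \eqref{pos} and \eqref{cpos} give $\mu I+\tau>0$.

We now fix $\eps$. The equations for $z$ and $\tau$ bound their time derivatives in $L^2(0,\eps;H^{k-1})$ in terms of $\eps,A,M$ and the data. This bound does not involve $M_\eps$, and we take it as the value of $M_\eps$.
\end{proof}

\subsection{Compactness and continuity}

\begin{lem}
For the topology of $C([0,\eps];L^2)$, the set $\mathcal K$ is compact and the map $\Xi$ is continuous.
\end{lem}

\begin{proof}
The set is relatively compact by the theorems of Rellich and Ascoli. It is closed by weak lower semicontinuity of the norms which define it.

Let $(\hat z_n,\hat\tau_n)\to(\hat z,\hat\tau)$ in $\mathcal K$. By interpolation, the convergence holds in $C([0,\eps];H^{k-1})$, and $\hat z_n\to\hat z$ in $L^2(0,\eps;H^k)$. By Proposition \ref{final}(ii), $u_n^\sharp\to u^\sharp$ in $H^{k+1}$ and $\tau_{1,n}\to\tau_1$ in $L^2$. Hence $w_n\to w$ in $C([0,1];H^{k+1})$.

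The sequences $\tau_n^\flat,\tau_n^\sharp,y_n,z_n$ are bounded in $L^\infty(0,\eps;H^k)\cap H^1(0,\eps;H^{k-1})$. Every subsequence therefore has a further subsequence which converges in $C([0,\eps];H^{k-1})$. As $H^{k-1}$ is an algebra, we can pass to the limit in \eqref{frozen}, \eqref{clock}, \eqref{glue} and \eqref{zeq}. The limit linear problems have unique solutions. Thus $\Xi(\hat z_n,\hat\tau_n)\to\Xi(\hat z,\hat\tau)$.
\end{proof}

\subsection{Conclusion}
Schauder's theorem gives a fixed point $(z,\tau)$ of $\Xi$. Put
\[
u=U_\eps+w_\eps+z\quad\text{on }[0,\eps].
\]
By Lemma \ref{load}, $\tau$ solves the constitutive equation in \eqref{sys} with the control $g$ of \eqref{glue}. Recall that $U=PF$ and $P(U\cdot\nabla)U=P((\curl U)U)$. By Lemma \ref{profile} and \eqref{zeq}, $u$ solves the momentum equation with
\[
f(x,t)=\Big(\eps^{-2}\big(\partial_sF+(\curl U)U\big)+\eps^{-1}\big(F^0-\nu\Delta F\big)\Big)(x,t/\eps).
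\]
Both controls belong to $C([0,\eps];H^k)$ and are supported in $\supp\chi\subset\omega$. The solution has the required regularity by the linear theory.

At time $0$ the state is $(u_0,\tau_0)$. At time $\eps$, with $e=z(\eps)$, it is
\[
u(\eps)=\bar u(\eps)+v^\sharp(e)+e,\qquad \tau(\eps)=\bar\tau(\eps)+\sigma^\sharp(e).
\]
Proposition \ref{final}(iii) continues the solution to $(\bar u,\bar\tau)(\eps+\ell)$. On $[\eps+\ell,T]$ we follow $(\bar u,\bar\tau)$ with zero controls. Positivity has been arranged on $[0,\eps]$, and it holds afterwards by \eqref{cpos}. This proves Theorem \ref{main}. \qed

\section{Further comments}\label{sec5}

(i) \textbf{Boundary control: proof of Corollary \ref{bdry}.} Place $\overline\Omega$ in a large torus, and let $\omega$ be a ball disjoint from it. By the flux condition, $u_0$ and $\bar u$ extend to divergence free fields on the torus with the same regularity. Indeed, one takes a Sobolev extension and corrects its divergence with Bogovski\u{\i}'s operator in each component of the complement of $\overline\Omega$.

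Extend $\tau_0$, $\bar\tau$ and the target pressure as well. Define $f_e$ and $g_e$ on the torus as the residuals of the extended target. They are smooth and agree with the given sources in $\Omega$. It remains to apply Theorem \ref{main} and restrict the solution to $\Omega$. \qed

(ii) \textbf{Obstructions: proof of Proposition \ref{neg}.} Let $\mathsf C=I+\tau/\mu$, and define $\mathsf F$ along a trajectory of $u$ as in Lemma \ref{load}. Then $\det\mathsf F=1$ and
\[
\mathsf C(t)=e^{-t/\lambda}\Big(1+\frac\alpha\mu\Big)\mathsf F(t,0)\mathsf F(t,0)^T+\frac1\lambda\int_0^te^{-(t-s)/\lambda}\,\mathsf F(t,s)\mathsf F(t,s)^T\,ds .
\]
The function $\det^{1/d}$ is homogeneous of degree one and superadditive on positive matrices, by Minkowski's inequality. This gives the first assertion.

On $\Gamma_0$ we have $u=0$, so $\nabla u=\partial_nu\otimes n$. Since $\dv u=0$, it follows that $(\nabla u)^Tn=0$. The constitutive equation then reduces to $\partial_t(n\cdot\tau n)=-(n\cdot\tau n)/\lambda$ on $\Gamma_0$. This gives the second assertion. \qed

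(iii) \textbf{Several relaxation modes.} Apart from the positivity statement, the proof uses only that $\mathcal L$ is affine in $\tau$ and linear in $\nabla u$, and that the stress in the momentum equation is linear in $\tau$. It therefore applies without change to models with finitely many modes, provided that each mode is controlled in $\omega$.

(iv) \textbf{What is not covered.} The assumption $\nu>0$ is essential to our argument, so Maxwell fluids without solvent are not treated. Models with finite extensibility, such as FENE-P, are also excluded. For these, $R$ is singular, and the flow $U$ could stretch the fluid beyond the admissible range.

\end{document}
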